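# The Sharp Information Gap of a Bayesian Buying Agent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buying agent that must learn the distribution of future prices earns less than one that knows it. Fu and Hu (2026) bound this information gap by $O(T^{-1/\alpha}+\sqrt{\log T/T})$, where $T$ is the length of the shopping window and $\alpha$ measures the scarcity of low prices. We show that, under the same assumptions, the worst-case gap has exact order $\min\{T^{-1/\alpha},\sqrt{\log T/T}\}$. This improves their bound for every $\alpha>0$. No faster rate is valid, even if the constant may depend on the model. If prices also have a monotone likelihood ratio, the exact order is $\min\{T^{-1/\alpha},T^{-1/2}\}$. More generally, we determine the worst-case order under every subset of these assumptions.

## 1. Introduction

A consumer who delegates a purchase to a software agent supplies a valuation and a deadline. The agent then watches a fluctuating price and chooses when to buy. It rarely knows the seller's price distribution, so it must learn from the same prices among which it is choosing. The *information gap* is the expected surplus it loses relative to an oracle that knows the distribution but not the future prices.

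Fu and Hu (2026) study this gap when prices are revised at Poisson times. They assume a lower-tail bound with exponent $\alpha$, Lipschitz dependence on an unknown parameter, and a strongly log-concave likelihood and prior. Their long-window result (Proposition 6) is
$$
\mathcal G(T)\le C\Big(T^{-1/\alpha}+\sqrt{\log(eT)/T}\Big).\tag{1}
$$
Their policy first observes without buying and then acts on a confidence interval. It pays one term of (1) in each phase.

We show that the agent needs to pay only the *smaller* of the two terms, and that in the worst case it must pay that much. Table 1 compares the rates.

**Table 1. Long-Window Information Gap**

| Tail exponent | Upper bound (1) | Exact worst-case order | Exact order with a monotone likelihood ratio |
|---|---|---|---|
| $\alpha<2$ | $\sqrt{\log T/T}$ | $T^{-1/\alpha}$ | $T^{-1/\alpha}$ |
| $\alpha=2$ | $\sqrt{\log T/T}$ | $T^{-1/2}$ | $T^{-1/2}$ |
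| $\alpha>2$ | $T^{-1/\alpha}$ | $\sqrt{\log T/T}$ | $T^{-1/2}$ |

The two rates come from different policies. The first policy compares new prices with earlier minima and needs only the tail bound. The second needs no tail bound. It accepts clear bargains while it is still learning, and later raises its threshold in proportion to the number of buying opportunities it expected to have seen.

The logarithm in Table 1 has a concrete source. Suppose bargains have probability $q$ and lie in a narrow band far below most other prices. The oracle starts to discriminate among bargains when about $q^{-1}\log(1/q)$ time remains, whereas the first bargain arrives after time about $1/q$. The agent can therefore face its critical decision with only about $T/\log T$ observations. A monotone likelihood ratio removes this effect.

## 2. Literature Review

The closest work is Fu and Hu (2026). We take from it the model, the assumptions, the threshold equation and its stability, and the use of posterior concentration with envelopes of oracle thresholds. That paper gives no lower bound on the rate.

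A second stream concerns stopping with ranks alone. Chow et al. (1964), Mucci (1973), and Gianini and Samuels (1976) show that relaxing the acceptance standard near the deadline keeps rank-dependent losses bounded. Samuels (1981) treats uniform distributions with unknown endpoints, and Goldenshluger and Zeevi (2022) obtain nearly optimal regret rates over nonparametric classes. Our Proposition 1 adapts this classical idea to the present model. Nonparametric lower bounds do not settle our question, because our hard instances must be one-parameter families satisfying all the assumptions behind (1).

A third stream uses estimated distributions. Dütting and Kesselheim (2019) study inaccurate priors. Russo et al. (2021) and Kim et al. (2026) analyze policies that explore and then commit, for specific parametric families, and both point to the danger of an overly selective threshold. Paindaveine (2026) finds the minimax regret of the last-success problem with an unknown success probability.

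Finally, Correa et al. (2019) and AmaniHamedani et al. (2026) compare a learner with a prophet who sees all realizations. The latter also approximate the Bayes-optimal policy. Our benchmark is instead the online policy that knows the distribution.

## 3. Purchase-Timing Environment

### 3.1. Prices and the Information Gap

A *model* consists of a prior $\hat\pi$ on a compact interval $\Theta$ and price distributions $H_\theta$ on $[0,\infty)$, with densities $h_\theta$ relative to a common measure. Given $\theta\sim\hat\pi$, the prices $Y_0,Y_1,\dots$ are i.i.d. from $H_\theta$. The posted price is $P_t=Y_{N_t}$, where $N$ is an independent Poisson process of rate $\lambda$. We rescale time so that $\lambda=1$, which affects only constants.

A policy is a possibly randomized stopping time $\tau\le T$ of the observed history. With valuation $v$, it earns $(v-P_\tau)^+=v-X_\tau$, where $X_t:=\min\{P_t,v\}$.

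For a compactly supported law $H$, write $H(y)$ for its distribution function and let $X\sim H$. Define
$$
G_H(y):=\mathbb E(y-X)^+,\qquad b_H'(s)=-G_H(b_H(s)),\qquad b_H(0)=\mathbb EX.
$$
When the capped prices have law $H$, put $\mathrm{Reg}_H(\tau):=\mathbb EX_\tau-b_H(T)$.

**Lemma 1 (Regret Identity).** *Let $\phi_H(s,x):=\int_0^se^{-u}(x-b_H(s-u))^+\,du$. Then $0\le\phi_H(s,x)\le(x-b_H(s))^+$, and every policy satisfies*
$$
\mathrm{Reg}_H(\tau)=\mathbb E\,\phi_H(T-\tau,X_\tau)+\mathbb E\int_0^\tau\big(b_H(T-t)-X_t\big)^+dt.\tag{2}
$$

We call the two terms the *overpayment* and the *waiting loss*. Both vanish if the agent buys as soon as $X_t\le b_H(T-t)$. This recovers Fu and Hu's result that $b_H$ is the oracle threshold and $v-b_H(T)$ is the oracle's expected surplus.

Write $G_\theta$, $b_\theta$, and $\mathrm{Reg}_\theta$ when $H$ is $H_\theta$ capped at $v$. The information gap is
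$$
\mathcal G(T)=\inf_\tau\int_\Theta \mathrm{Reg}_\theta(\tau)\,\hat\pi(d\theta).
$$

### 3.2. Informational Assumptions

Fix positive constants $v,\alpha,c,\varepsilon,L,a_0,a_1$ with $c\varepsilon^\alpha\le1$. Without this inequality, Assumption 1 cannot hold.

**Assumption 1 (Lower Tail).** For each $\theta$ there is $p_L^\theta\in[0,v)$ with $H_\theta([0,p_L^\theta))=0$ and $H_\theta([p_L^\theta,p_L^\theta+x])\ge cx^\alpha$ for $0\le x\le\varepsilon$.

**Assumption 2 (Lipschitz Dependence).** $W_\infty(H_\theta,H_\eta)\le L|\theta-\eta|$, where $W_\infty$ is the smallest almost-sure bound on the distance between coupled draws.

**Assumption 3 (Curvature).** On the interior of $\Theta$, the prior has a positive $C^2$ density with $-\partial_\theta^2\log\hat\pi\ge a_0$. For every $x$, the set $\{\theta:h_\theta(x)>0\}$ is an interval. On its interior, $\log h_\theta(x)$ is twice differentiable in $\theta$ and $-\partial_\theta^2\log h_\theta(x)\ge a_1$.

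**Assumption 4 (Monotone Likelihood Ratio).** If $\eta<\theta$ and $x<y$, then $h_\eta(y)h_\theta(x)\le h_\eta(x)h_\theta(y)$.

Assumptions 1–3 are exactly the hypotheses of (1). Fu and Hu use Assumption 4 for comparative statics. Below, $C$ denotes a positive constant that depends only on the fixed constants and may change from line to line.

## 4. Information Gap in Long Windows

For $\mathcal A\subseteq\{1,2,3,4\}$, let $\mathcal G^*_{\mathcal A}(T)$ be the supremum of $\mathcal G(T)$ over models satisfying the assumptions in $\mathcal A$. Let $\rho_{\mathcal A}(T)$ be the smallest applicable quantity in the following list:
$$
\begin{array}{ll}
1 & \text{always},\\
T^{-1/\alpha} & \text{if }1\in\mathcal A,\\
\sqrt{\log(eT)/T} & \text{if }\{2,3\}\subseteq\mathcal A,\\
T^{-1/2} & \text{if }\{2,3,4\}\subseteq\mathcal A.
\end{array}
$$

**Theorem 1 (Sharp Information Gap).** *For every $\mathcal A$, we have $\mathcal G^*_{\mathcal A}(T)\le C\rho_{\mathcal A}(T)$ for all $T\ge1$, and $\mathcal G^*_{\mathcal A}(T)\ge\rho_{\mathcal A}(T)/C$ for all sufficiently large $T$. In particular, under Assumptions 1–3 the worst-case gap has exact order*
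$$
\rho(T):=\min\Big\{T^{-1/\alpha},\sqrt{\log(eT)/T}\Big\}.
$$

The worst model in Theorem 1 may vary with $T$. Holding the model fixed does not permit a better rate.

**Theorem 2 (Sharpness for a Fixed Model).** *Let $r(T)>0$ satisfy $r(T)=o(\rho(T))$. Then some model satisfying Assumptions 1–3 has*
$$
\limsup_{T\to\infty}\mathcal G(T)/r(T)=\infty.
$$
*If $\alpha<2$, some such model has $\limsup_{T\to\infty}T^{1/\alpha}\mathcal G(T)>0$.*

Sections 4.1 and 4.2 give the upper bounds, and Section 4.3 gives the lower bounds. All proofs are in the E-Companion.

### 4.1. Buying Without a Model

**Proposition 1 (Prior-Free Guarantee).** *There is a policy, independent of the model and of $(\alpha,c,\varepsilon)$, such that Assumption 1 implies $\mathrm{Reg}_\theta(\tau)\le CT^{-1/\alpha}$ for all $\theta$ and all $T\ge1$.*

The policy accepts a price that is no higher than the minimum of an earlier sample. It uses smaller samples as the deadline approaches.

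### 4.2. Buying While Learning

**Proposition 2 (Guarantee Without a Tail Condition).** *Under Assumptions 2 and 3, for all $T\ge1$,*
$$
\mathcal G(T)\le C_0\left(L\sqrt{\frac{\log(eT)}{a_1T}}+\frac vT\right),
$$
*where $C_0$ is an absolute constant. If Assumption 4 also holds, $\log(eT)$ can be replaced by $1$.*

The policy initially uses the lowest plausible oracle threshold, so it can buy while learning. It then fixes an estimate and switches to the following rule, whose guarantee does not depend on the remaining time.

**Lemma 2 (Self-Correcting Threshold).** *Let $F,H$ be laws on $[0,v]$ with $W_\infty(F,H)\le\Delta$, and let $m>0$. In a window of length $S$, let $\tau$ be the first time at which*
$$
X_t\le b_F(S-t)+m\Lambda(t),\qquad\text{where }\Lambda(t):=\int_0^tF(b_F(S-u))\,du,
$$
*with $\tau=S$ if there is no such time. Then $\mathrm{Reg}_H(\tau)\le4\Delta+m+2\Delta^2/m$.*

Here $\Lambda(t)$ is the expected number of acceptable adjustments so far, computed under the estimate $F$. If that estimate makes the agent too selective, the margin $m\Lambda$ grows until it offsets the error. The rule does not use $\Delta$.

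The next lemma bounds the cost of the cautious initial phase under Assumption 4. It is what removes the logarithm.

**Lemma 3 (Cost of Caution).** *Under Assumptions 2 and 4, for all $\theta,\eta\in\Theta$ and $s>0$,*
$$
G_\theta(b_\theta(s))-G_\theta(b_\eta(s))\le\frac{19L|\theta-\eta|}{s}+ve^{-s/8}.
$$

### 4.3. Worst-Case Price Distributions

The lower bounds use Le Cam's two-point method (see Tsybakov 2009). We seek two distributions whose oracles disagree about a price that arrives before the distributions can be told apart.

**Lemma 4 (Two-Point Bound).** *For every $M\ge1$ there is $c_M>0$ with the following property. Let $H,H'$ be laws on $[0,v]$ with Lebesgue densities $h,h'$. Let $d>0$, $0<q\le1/(16M^2)$, and $y=b_H(T)$. Suppose that*

*(i) $b_{H'}(T)\ge y+d/M$, and $h,h'\ge q/(Md)$ almost everywhere on $[y,y+d/M]$;*

*(ii) $H(y+d/M)\le Mq$ and $G_H(y+d/M)\le Mqd$;*

*(iii) $\int(\sqrt h-\sqrt{h'})^2\le Mq$ and $qT\ge1/M$.*

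*Then every policy satisfies $\mathrm{Reg}_H(\tau)+\mathrm{Reg}_{H'}(\tau)\ge c_Md$.*

Suppose the lemma applies to $(H_\theta,H_{\theta+w})$, with the same $M$, $d$, and $w$, for all $\theta$ in a set of Lebesgue measure $\mu$. Regret is nonnegative, so integrating over that set gives
$$
\mathcal G(T)\ge\tfrac12\,c_M\,d\,\mu\,\inf_\Theta\hat\pi.\tag{3}
$$

**Example 1 (Unknown Price Level).** Let $v\ge2$, $\Theta=[0,1]$, $\hat\pi(\theta)\propto e^{-\theta^2/2}$, and
$$
h_\theta(x)\propto e^{-(x-\theta)^2/2}\,\mathbf 1\{0\le x-\theta\le1\}.
$$
All four assumptions hold with $\alpha=1$ and suitable constants. We have $b_\theta=\theta+b_0$, and $G_0(y)\asymp y^2$ on $[0,1]$ gives $b_0(T)\asymp1/T$. For large $T$, Lemma 4 applies with $w=b_0(T)$, $d=q=1/T$, and $\theta\le1/2$. Together with Proposition 1, this gives $\mathcal G(T)\asymp1/T$, whereas (1) gives $O(\sqrt{\log T/T})$.

Two constructions cover the general case. Both use Lebesgue densities.

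**Lemma 5 (Monotone Hard Models).** *If $4\in\mathcal A$, then $\mathcal G^*_{\mathcal A}(T)\ge\rho_{\mathcal A}(T)/C$ for all sufficiently large $T$.*

The second construction places bargains with probability of order $q_k$ in bands with width of order $d_k$. Put $d_0=1/4$. Call a finite or infinite sequence $(d_k,q_k)_{k\ge1}$ *$\xi$-admissible* if each $d_k$ is a power of $1/2$ and
$$
\begin{gathered}
d_k\le\xi d_{k-1},\qquad q_1\le\xi,\qquad q_{k+1}\le q_k/2,\\
d_k^\alpha\le q_k,\qquad d_k^2\Big(1+\sum_{1\le i<k}q_i/d_i^2\Big)\le q_k.
\end{gathered}\tag{4}
$$

**Lemma 6 (Isolated Bargains).** *There is $\xi\in(0,1/24]$, depending only on $\alpha$, with the following property. For every $\xi$-admissible sequence, there are a model satisfying Assumptions 1–3 and horizons $T_k$ such that*
$$
\mathcal G(T_k)\ge\frac{d_k}{C},\qquad T_k\ge\int_{4d_k}^{d_{k-1}}\frac{dy}{y(y^\alpha+6q_k)}.\tag{5}
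$$
*For a one-term sequence, $T_1$ is continuous in $q_1$ and $T_1\le q_1^{-1}\log(1/d_1)$.*

One band yields the logarithmic lower bound in Theorem 1. Infinitely many bands yield Theorem 2.

## 5. Conclusion

Under the assumptions of Fu and Hu (2026), the worst-case information gap has the order of the minimum of the two terms in their bound. The tail condition alone delivers one term. Lipschitz dependence and curvature together deliver the other, and neither helps in the worst case without its partner.

Our results concern orders of magnitude and do not identify the best constants. For $\alpha\ge2$, Theorem 2 excludes every faster rate but does not decide whether a single model attains $\rho(T)$ itself. Individual models may have smaller gaps than the worst case.

## References

AmaniHamedani A, Aouad A, Işık S, Kesselheim T, Saberi A (2026) Bayesian optimal stopping: Invincible prophets and achievable philosophers. arXiv:2611.26829.

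Brascamp HJ, Lieb EH (1976) On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* 22(4):366–389.

Chow YS, Moriguti S, Robbins H, Samuels SM (1964) Optimal selection based on relative rank. *Israel J. Math.* 2:81–90.

Correa J, Dütting P, Fischer F, Schewior K (2019) Prophet inequalities for i.i.d. random variables from an unknown distribution. *Proc. ACM EC*. arXiv:1811.06114.

Dütting P, Kesselheim T (2019) Posted pricing and prophet inequalities with inaccurate priors. *Proc. ACM EC*.

Fu M, Hu M (2026) Strategic buying agents. arXiv:2607.04708.

Gianini J, Samuels SM (1976) The infinite secretary problem. *Ann. Probab.* 4(3):418–432.

Goldenshluger A, Zeevi A (2022) Optimal stopping of a random sequence with unknown distribution. *Math. Oper. Res.* 47(1):29–49.

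Kim J, Grebennikova A, Perchet V (2026) Asymptotically optimal learning for parametric prophet inequalities. arXiv:2606.26893.

Mucci AG (1973) On a class of secretary problems. *Ann. Probab.* 1(3):417–427.

Paindaveine D (2026) Stopping on the last success with unknown odds: Asymptotic minimax optimality of the plug-in rule. arXiv:2604.07183.

Russo D, Zeevi A, Zhang T (2021) Learning to stop with surprisingly few samples. arXiv:2102.10025.

Samuels SM (1981) Minimax stopping rules when the underlying distribution is uniform. *J. Amer. Statist. Assoc.* 76:188–197.

Tsybakov AB (2009) *Introduction to Nonparametric Estimation* (Springer, New York).

---

# E-Companion

## EC.1. Preliminary Facts

**Comparison.** If $X\sim H$ and $X'\sim H'$ can be coupled so that $X\le\kappa X'+z$, where $\kappa>0$, then
$$
b_H\le\kappa b_{H'}+z.\tag{EC.1}
$$
Indeed, the right side equals $b_F$, where $F$ is the law of $\kappa X'+z$. We have $b_H(0)\le b_F(0)$ and $G_H\ge G_F$. Hence $(b_H-b_F)'\le0$ wherever $b_H>b_F$, which proves the claim. In particular, $|b_H-b_{H'}|\le W_\infty(H,H')$, as in Fu and Hu (2026). Capping at $v$ does not increase $W_\infty$.

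**Threshold speed.** For $H$ on $[0,v]$, the speed $g(s):=G_H(b_H(s))=-b_H'(s)$ satisfies
$$
g(s)\le v\min\{1/s,\ e^{-sH(b_H(s))}\}.\tag{EC.2}
$$
The first bound holds because $g$ is non-increasing and has integral at most $v$. For the second, convexity of $G_H$ gives $g(u)\ge g(s)+H(b_H(s))\int_u^sg$ for $u\le s$. Grönwall's inequality then gives $v\ge g(0)\ge g(s)e^{sH(b_H(s))}$.

**Quantile coupling.** If $F,F'$ are supported on the same interval and have densities at least $\kappa$ there, then
$$
W_\infty(F,F')\le\|F-F'\|_\infty/\kappa.\tag{EC.3}
$$
This follows because their quantile functions satisfy $\kappa|Q(u)-Q'(u)|\le|F'(Q'(u))-F(Q'(u))|$.

**Posterior concentration.** We use a standard consequence of the Brascamp–Lieb (1976) inequality, also derived in the E-Companion of Fu and Hu (2026). If $Z$ has density $e^{-\varphi}$ on an interval and $\varphi''\ge\kappa>0$, then
$$
\mathbb P(|Z-\mathbb EZ|>z)\le2e^{-\kappa z^2/2}.
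$$
Integration gives $\mathbb E|Z-\mathbb EZ|^4\le16/\kappa^2$. Under Assumption 3, this applies to the posterior given $Y_0,\dots,Y_{n-1}$, with $\kappa=a_1n$. Its mean $\bar\theta_n$ therefore satisfies
$$
\mathbb E\big(L|\theta-\bar\theta_n|\big)^4\le\sigma^4/n^2,\qquad\sigma:=2L/\sqrt{a_1}.\tag{EC.4}
$$

## EC.2. Proofs of the Upper Bounds

### EC.2.1. Proof of Lemma 1

Drop the subscript $H$. The bounds on $\phi$ hold because $b$ is non-increasing. Differentiation gives $\partial_s\phi=(x-b)^+-\phi$. Thus $\bar\phi(s):=\mathbb E\phi(s,X)$ solves
$$
\bar\phi'=\mathbb EX-b+G(b)-\bar\phi,\qquad\bar\phi(0)=0.
$$
The unique solution is $\bar\phi=\mathbb EX-b$.

Put $K(s,x)=x-\phi(s,x)$. Then $\mathbb EK(s,X)=b(s)$, and
$$
-\partial_sK(s,x)+\mathbb EK(s,X)-K(s,x)=(b(s)-x)^+.
$$
By Dynkin's formula, $K(T-t,X_t)-\int_0^t(b(T-u)-X_u)^+du$ is a bounded martingale with mean $b(T)$. Optional stopping gives (2). ∎

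### EC.2.2. Proof of Proposition 1

Regret is at most $v$, so assume $T\ge4$. Let $K=\lfloor\log_4T\rfloor$. For $k=1,\dots,K$, choose disjoint sampling intervals in $[0,T/2]$ with lengths $\ell_k=T4^{-k}\ge1$. Choose consecutive buying intervals in $[T/2,T]$ with lengths $T2^{-k-1}=2^{k-1}\ell_k$.

In buying interval $k$, accept the first new price that is no higher than every new price posted in sampling interval $k$. If that sampling interval contains no adjustment, accept any new price. Stop at $T$ if no purchase has occurred.

Represent the capped prices as $Q(U)$, where $Q$ is their quantile function and the $U$ are independent uniform marks. Let $U_k$ be the smallest mark in sampling interval $k$, or $1$ if there is none. Then $U_k$ is distributed as $\min\{1,E/\ell_k\}$, with $E$ standard exponential.

A purchase in buying interval $k$ has capped price at most $Q(U_k)$. The probability that this interval contains no acceptable price is at most
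$$
\mathbb Ee^{-2^{k-1}\ell_kU_k}\le e^{-2^{k-1}}+\frac1{1+2^{k-1}}\le2^{2-k}.
$$
Different values of $k$ use disjoint parts of the marked Poisson process. Hence the event of reaching buying interval $k$ is independent of $U_k$ and has probability at most $p_k:=\prod_{j=1}^{k-1}2^{2-j}$.

Assumption 1 gives $Q(u)-p_L^\theta\le Du^{1/\alpha}$ on $(0,1]$, where $D=c^{-1/\alpha}\max\{1,v/\varepsilon\}$. Since $b_\theta\ge p_L^\theta$ and $4^{K+1}\ge T$,
$$
\mathrm{Reg}_\theta(\tau)\le D\,\Gamma(1+1/\alpha)\sum_{k\le K}p_k\ell_k^{-1/\alpha}+vp_{K+1}\le CT^{-1/\alpha}\sum_{k\ge1}p_k4^{k/\alpha}.
$$
The series converges because $p_k=2^{(k-1)(4-k)/2}$. ∎

### EC.2.3. Proof of Lemma 2

All thresholds below are evaluated at $S-t$. Let $t^*$ be the largest $t\le S$ with $m\Lambda(t)\le\Delta$. After $t^*$, the policy's threshold is at least $b_F+\Delta\ge b_H$. Thus no waiting loss accrues after $t^*$.

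*Overpayment.* After $t^*$, acceptable adjustments arrive at rate at least $H(b_F+\Delta)\ge F(b_F)$. Hence $\mathbb P(\tau>t)\le e^{-(\Lambda(t)-\Lambda(t^*))}$ for $t>t^*$, and
$$
\mathbb E\Lambda(\tau)=\int_0^S\mathbb P(\tau>t)\,d\Lambda(t)\le\Delta/m+1.
$$
The overpayment is zero when $\tau=S$ and at most $\Delta+m\Lambda(\tau)$ otherwise. Its expectation is therefore at most $2\Delta+m$.

*Waiting loss.* While the agent waits, $X_t>b_F$. Since $X_t\sim H$ and $b_F-\Delta\le b_H$, the expected loss rate is at most
$$
\begin{aligned}
\mathbb E\big[(b_H-X_t)^+\mathbf 1\{X_t>b_F\}\big]
&\le G_H(b_H)-G_H(b_F-\Delta)\\
&\le G_H(b_H)-G_F(b_F-2\Delta)\\
&\le G_H(b_H)-G_F(b_F)+2\Delta F(b_F).
\end{aligned}
$$
The difference $G_H(b_H)-G_F(b_F)$ is the $t$-derivative of $(b_H-b_F)(S-t)$. Its integral over $[0,t^*]$ is thus at most $2\Delta$. The last term integrates to $2\Delta\Lambda(t^*)\le2\Delta^2/m$. Adding the bounds proves the lemma. ∎

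### EC.2.4. Proof of Lemma 3

Assumption 4 implies stochastic dominance. If $\eta\ge\theta$, the left side is therefore nonpositive by (EC.1).

Suppose $\eta<\theta$. Let $F$ and $H$ be the capped laws at $\eta$ and $\theta$, and put
$$
\Delta=L(\theta-\eta),\qquad D=F-H\ge0,\qquad R(y)=G_F(y)-G_H(y)=\int_{-\infty}^yD.
$$
Integrating Assumption 4 over $(x,y]\times(y,\infty)$ gives
$$
(1-F(y))(1-H(x))\le(1-F(x))(1-H(y)),\qquad x\le y.
$$
Capping preserves this inequality, since both sides vanish for $y\ge v$. It follows that
$$
D(y)\ge(1-H(y))D(x),\qquad x\le y.\tag{EC.5}
$$
Assumption 2 gives $D(x)\le F(x)-F(x-\Delta)$. Integrating,
$$
R(y)\le\Delta F(y).\tag{EC.6}
$$

*Step 1.* We show that, for all $s>0$,
$$
R(b_F(s))\le9\Delta/s+ve^{-s/4}.\tag{EC.7}
$$
Write $a=b_F(s)$ and $a^+=b_F(s/2)$, and assume $R(a)>0$. If $F(a^+)\ge1/2$, then (EC.2) gives $R(a)\le G_F(a^+)\le ve^{-s/4}$.

Otherwise, let $D_0=\sup_{x\le a}D(x)$. By (EC.6),
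$$
\tfrac12R(a)^2=\int_{-\infty}^aDR\le D_0\Delta\,G_F(a).
$$
On $[a,a^+]$ we have $H<1/2$, so (EC.5) gives $D\ge D_0/2$. There, (EC.6) gives $F(y)\ge D_0(y-a)/(2\Delta)$, and hence
$$
G_F(y)\ge G_F(a)+\frac{D_0(y-a)^2}{4\Delta}.
$$
The threshold equation now yields
$$
\frac s2=\int_a^{a^+}\frac{dy}{G_F(y)}\le\pi\sqrt{\frac{\Delta}{D_0G_F(a)}}\le\frac{\sqrt2\,\pi\Delta}{R(a)}.
$$
Since $2\sqrt2\,\pi<9$, this proves (EC.7).

*Step 2.* Put $\psi=b_H-b_F\in[0,\Delta]$ and $Z=G_H(b_H)-G_H(b_F)$. Then $\psi'=R(b_F)-Z$.

Fix $s$ with $Z(s)>0$ and let $\omega=Z(s)/\psi(s)$. Both thresholds are non-increasing and $G_H$ is convex. Comparing chord slopes gives $Z(u)\ge\omega\psi(u)$ for $u\le s$. By (EC.7), on $[s/2,s]$,
$$
\psi'\le\bar R-\omega\psi,\qquad\bar R:=18\Delta/s+ve^{-s/8}.
$$
Therefore
$$
Z(s)=\omega\psi(s)\le\Delta\omega e^{-\omega s/2}+\bar R\le\Delta/s+\bar R.\qquad∎
$$

### EC.2.5. Proof of Proposition 2

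Set $\kappa=4\log(eT)$ in general, and $\kappa=38$ under Assumption 4. For $s\in[T/2,T]$ and an absolute constant $C'$,
$$
G_\theta(b_\theta(s))-G_\theta(b_\eta(s))\le\frac{\kappa L|\theta-\eta|}{T}+\frac{C'v}{T^2}.\tag{EC.8}
$$
Under Assumption 4, this follows from Lemma 3. In general, let $H$ be the capped law at $\theta$. If $H(b_\theta(s))\le\kappa/T$, use convexity of $G_\theta$ and (EC.1). Otherwise, (EC.2) gives $G_\theta(b_\theta(s))\le v/T^2$.

*The policy.* Bounded $T$ is covered by $\mathcal G\le v$, so assume $T\ge2\kappa$. Let $n=2^K$ be the largest power of two not exceeding $T/\kappa$. Then $n\le T/4$. Define
$$
m=\frac{\sigma}{\sqrt n},\qquad z_k=m\Big(\frac n{2^k}\Big)^{3/4},\qquad\Delta_k=L|\theta-\bar\theta_{2^k}|.
$$
The policy has three parts, and stops at $T$ if it has not yet bought.

1. It does not buy while $N_t=0$.
2. In epoch $k<K$, meaning while $2^k\le N_t<2^{k+1}$, it buys when $X_t\le\beta_t$, where
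$$
\beta_t:=\min\{b_\eta(T-t):\eta\in\Theta,\ L|\eta-\bar\theta_{2^k}|\le z_k\}.
$$
3. From the $n$th adjustment on, it follows Lemma 2 with margin $m$, taking $F$ to be the capped law at $\bar\theta_n$.

We bound each contribution to (2), averaged over the prior. We use $\sum_{k<K}(2^k/n)^{1/4}<6$.

*Overpayment during the epochs.* The set defining $\beta_t$ contains a point $\eta$ with $L|\eta-\theta|\le(\Delta_k-z_k)^+$. Hence $\beta_t-b_\theta(T-t)\le(\Delta_k-z_k)^+$. By (EC.4), the contribution is at most
$$
\sum_{k<K}\frac{\mathbb E\Delta_k^4}{z_k^3}\le m\sum_{k<K}(2^k/n)^{1/4}\le6m.
$$

*Waiting during the epochs, up to time $T/2$.* Condition on $\theta$, the adjustment times, and $Y_0,\dots,Y_{2^k-1}$. At a time $t$ in epoch $k$, the threshold $\beta_t$ is then fixed. The current price has index at least $2^k$, so it still has law $H_\theta$. The expected loss rate is therefore at most
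$$
\big(G_\theta(b_\theta(T-t))-G_\theta(\beta_t)\big)^+\le\frac{\kappa(\Delta_k+z_k)}T+\frac{C'v}{T^2},
$$
by (EC.8). Epoch $k$ has mean length at most $2^k$, independently of $\Delta_k$, and $\mathbb E\Delta_k\le\sigma2^{-k/2}\le z_k$. The contribution is at most
$$
\frac{2\kappa}T\sum_{k<K}2^kz_k+\frac{C'v}T\le12m+\frac{C'v}T.
$$

*Other waiting before the $n$th adjustment.* Given $\theta$ and the adjustment times, the expected loss rate is at most $G_\theta(b_\theta(T-t))$. By (EC.2), times $t\le T/2$ with $N_t=0$ contribute at most $2v/T$. Times after $T/2$ contribute at most $v\,\mathbb P(N_{T/2}<n)$. This is at most $4v/T$ by Chebyshev's inequality, because the $n$th adjustment time has mean and variance $n\le T/4$.

*From the $n$th adjustment on.* Given $\theta$, the time of that adjustment, and the preceding history, a fresh window begins. By Lemma 2 and (EC.4), its contribution is at most
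$$
\mathbb E\big[4\Delta_K+m+2\Delta_K^2/m\big]\le7m.
$$

Altogether, $\mathcal G(T)\le25m+(C'+6)v/T$. Since $m\le\sigma\sqrt{2\kappa/T}$, both claims follow. ∎

## EC.3. Proofs of the Lower Bounds

We build normalized models with uncapped prices and then rescale them. Multiplying the parameter by $w$ leaves the gap unchanged, divides the Lipschitz constant by $w$, and divides both curvatures by $w^2$. Multiplying prices by $d$ multiplies the gap and the Lipschitz constant by $d$. The final prices are always at most $v$, so capping has no effect.

### EC.3.1. Proof of Lemma 4

Let $\delta=d/(4M)$ and $\ell=1/(8M^2q)$. Then $\ell\ge2$ and $2\ell\le T$. By (ii), $b_H$ moves at speed at most $Mqd$ while it is below $y+4\delta$. Together with (i), this gives
$$
b_H(s)\le y+\delta,\qquad b_{H'}(s)\ge y+4\delta\qquad\text{for }T-2\ell\le s\le T.
$$
Let $B=[y+2\delta,y+3\delta]$. Consider the event that the first price not exceeding $y+3\delta$ is posted at a time $t\in(0,\ell]$, lies in $B$, and is not revised during $(t,t+1]$. On this event there are two cases.

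- If $\tau\le t+1$, then $X_\tau\ge y+2\delta$ and $T-\tau-1\ge T-2\ell$. The overpayment under $H$ is at least $(1-e^{-1})\delta\ge\delta/2$.
- If $\tau>t+1$, the waiting loss under $H'$ is at least $\delta$.

The history up to $t+1$ and the policy's randomization determine which case occurs. Let $\mu,\mu'$ be the laws of that history under $H,H'$, restricted to the event. Lemma 1 and the Cauchy–Schwarz inequality give
$$
\mathrm{Reg}_H(\tau)+\mathrm{Reg}_{H'}(\tau)\ge\frac\delta2\int\min\{d\mu,d\mu'\}\ge\frac\delta4\Big(\int\sqrt{d\mu\,d\mu'}\Big)^2.
$$
Put $A=\int_{x>y+3\delta}\sqrt{hh'}$ and $\beta=\int_B\sqrt{hh'}$. Summing over the number of adjustments before $t$,
$$
\int\sqrt{d\mu\,d\mu'}=A\beta e^{-1}\int_0^\ell e^{-(1-A)t}\,dt.
$$
By (i), $\beta\ge q/(4M^2)$. Write $\sqrt{hh'}=h+\sqrt h(\sqrt{h'}-\sqrt h)$. Then (ii), (iii), and Cauchy–Schwarz give $\int_{x\le y+3\delta}\sqrt{hh'}\le2Mq$. Hence $1-A\le Mq/2+2Mq\le3Mq$.

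It follows that $A\ge1/2$ and $(1-A)\ell\le1$. Therefore $\int\sqrt{d\mu\,d\mu'}\ge e^{-2}/(64M^4)$, which proves the lemma. ∎

### EC.3.2. Proof of Lemma 5

Let $T$ be large, $q=30/T$, and $\gamma=\min\{\alpha,1\}$. Take $\Theta=[0,2]$, $\hat\pi(\theta)\propto e^{-\theta^2/2}$, and
$$
u_\theta=\frac q{q+e^\theta}\in[q/8,q],\qquad
h_\theta(x)=\begin{cases}u_\theta\gamma x^{\gamma-1},&0<x\le1,\\1-u_\theta,&1<x\le2.\end{cases}
$$
This is an exponential family with statistic $\mathbf 1\{x>1\}$. It satisfies Assumption 4, and its curvature is $u_\theta(1-u_\theta)\ge q/9$. The densities are at least $\gamma q/8$, and $|u_\theta-u_\eta|\le q|\theta-\eta|$. By (EC.3), the Lipschitz constant is at most $8/\gamma$.

*The gap.* We have $b_\theta(0)\in[1,2]$ and $G_\theta(1)\ge u_\theta/2$. The threshold therefore reaches $1$ at time $\zeta_\theta/u_\theta$ for some $\zeta_\theta\in[0,2]$. This precedes $T$, since $u_\theta T>3$. For $y\le1$ we have $G_\theta(y)=u_\theta y^{\gamma+1}/(\gamma+1)$, so
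$$
b_\theta(T)^{-\gamma}=1+\frac\gamma{\gamma+1}(u_\theta T-\zeta_\theta)\in[1,16].
$$
For $\theta\in[0,1]$ we have $u_\theta\ge2u_{\theta+1}$, and so $(u_\theta-u_{\theta+1})T>3$. Thus
$$
b_\theta(T)^{-\gamma}-b_{\theta+1}(T)^{-\gamma}\ge\gamma/2.
$$
Both thresholds lie in $[16^{-1/\gamma},1]$, so $b_{\theta+1}(T)-b_\theta(T)$ is at least a positive constant depending only on $\gamma$.

Also $G_\theta(1)\le H_\theta(1)\le q$, and
$$
\int(\sqrt{h_\theta}-\sqrt{h_{\theta+1}})^2\le\int|h_\theta-h_{\theta+1}|\le2q.
$$
Lemma 4 applies with $d=1$ and $M$ depending only on $\gamma$. By (3), $\mathcal G(T)\ge1/C$.

*Rescaling.* Multiply prices by $d\le v/2$ and the parameter by $w$. The gap becomes at least $d/C$. The new distribution functions are at least $(q/8)(x/2d)^\alpha$ on $[0,2d]$ and equal $1$ beyond. Thus:

- Assumption 1 holds if $c(2d)^\alpha\le q/8$.
- Assumption 2 holds if $8d/\gamma\le Lw$.
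- Assumption 3 holds if $w^2\le\min\{1/a_0,\ q/(9a_1)\}$.

If at most one of Assumptions 2 and 3 is required, we can choose $w$ to satisfy it for any $d$. If both are required, they permit $d$ of order $\sqrt q$. In every case we can take $d\ge\rho_{\mathcal A}(T)/C$. ∎

### EC.3.3. Proof of Lemma 6

Until the final rescaling, constants depend only on $\alpha$. In particular, they do not depend on $\xi$ or on the sequence. Take $\Theta=[-1/2,1/2]$ and $\hat\pi(\theta)\propto e^{-\theta^2/2}$.

**Step 1: cell masses.** Partition $(0,1]$ into cells $(2^{-j-1},2^{-j}]$, $j\ge0$. Assign masses that do not depend on $\theta$:

- Give cell $j$ the base mass $\frac12(1-2^{-\alpha})2^{-\alpha j}$.
- For each $k$, add $q_k$ to each of the three cells in $(d_k,8d_k]$.
- Add the remaining mass, at least $1/2-6\xi\ge1/4$, to $(1/2,1]$.

Every law with these cell masses satisfies $H(x)\ge\frac12(x/2)^\alpha$ on $[0,1]$. For $y\le d_{k-1}$, the cells contained in $(0,y]$ have total mass at most $y^\alpha+6q_k$. In particular,
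$$
H(8d_k)\le C_1q_k,\qquad C_1:=8^\alpha+6.\tag{EC.9}
$$

**Step 2: horizons.** Let $\bar b$ and $\bar G$ belong to the law that puts each cell's mass at its right endpoint. By (EC.1), every law $H$ with these cell masses satisfies
$$
\bar b/2\le b_H\le\bar b.\tag{EC.10}
$$
We have $\bar b(0)\ge1/4$. Define $T_k$ by $\bar b(T_k)=4d_k$, so that
$$
T_k=\int_{4d_k}^{\bar b(0)}\frac{dy}{\bar G(y)}.
$$
For $y\le d_{k-1}$ we have $\bar G(y)\le y(y^\alpha+6q_k)$. This proves the bound on $T_k$ in (5). It also shows that $\bar b$ takes time at least $(\log2)/(C_1q_k)$ to fall from $8d_k$ to $4d_k$.

For a one-term sequence, the integral is continuous in $q_1$. The inequality $\bar G(y)\ge q_1(y-2d_1)$ gives $T_1\le q_1^{-1}\log(1/d_1)$.

**Step 3: distributions within cells.** We make the mean of the cell $(d_k,2d_k]$ oscillate with $\theta$, while keeping each likelihood log-concave. For $i\in\mathbb Z$, let
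$$
p_i(u)=\frac{e^{-6(u-i)^2}}{\sum_{j\in\mathbb Z}e^{-6(u-j)^2}}.
$$
This is an exponential family in $u$. Hence $-\partial_u^2\log p_i(u)$ equals its Fisher information $\mathcal I(u)$ for every $i$. The function $\mathcal I$ is continuous, positive, and periodic, so it lies between two positive absolute constants.

For $|u|\le1/4$ we have $p_i(u)/p_0(u)\le e^{-3|i|}$, and therefore $p_0(u)\ge0.9$. By translation, $p_i(u)\ge0.9$ whenever $|u-i|\le1/4$.

Call the cells $(d_k,2d_k]$ *special* and all others *ordinary*. We now define the conditional density $\nu_{J,\theta}$ on each cell $J$.

In an ordinary cell, choose the left or right half with probabilities $(1+\theta)/2$ and $(1-\theta)/2$. Then draw uniformly from that half.

In the special cell $(d_k,2d_k]$, first fix disjoint intervals $I_i$, $i\in\mathbb Z$, with
$$
0<|I_i|\le\frac{d_k}8\min_{\theta\in\Theta}p_i(\theta/d_k).
$$
Their total length is at most $d_k/8$. Place them in the first quarter of the cell for even $i$ and in the last quarter for odd $i$. Then mix the following two rules with equal probabilities:

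- Choose $i$ with probability $p_i(\theta/d_k)$ and draw uniformly from $I_i$.
- Choose a half as in an ordinary cell, and draw uniformly from the part of that half outside all the $I_i$.

This defines $H_\theta$.

**Step 4: the assumptions.** For each $x\in(0,1]$, the function $\theta\mapsto h_\theta(x)$ is a positive multiple of $1+\theta$, of $1-\theta$, or of some $p_i(\theta/d_k)$. Its curvature is at least $\min\{4/9,\min\mathcal I\}>0$.

Let $f_J=1$ for an ordinary cell and $f_J=1/|J|$ for a special cell. The Fisher information of $\nu_{J,\theta}$ is at most $Cf_J^2$. Integrating the derivative of $\sqrt{\nu_{J,\theta}}$ gives
$$
\big\|\sqrt{\nu_{J,\theta}}-\sqrt{\nu_{J,\eta}}\big\|_2\le Cf_J|\theta-\eta|.\tag{EC.11}
$$
The left side also bounds the total variation distance. By construction, $\nu_{J,\theta}\ge1/(4|J|)$ throughout $J$. Thus (EC.3) gives
$$
W_\infty(\nu_{J,\theta},\nu_{J,\eta})\le C|J|f_J|\theta-\eta|.\tag{EC.12}
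$$
Since $|J|f_J\le1$, coupling cell by cell gives $W_\infty(H_\theta,H_\eta)\le C|\theta-\eta|$.

**Step 5: separating the thresholds.** Fix $k$, and write $d=d_k$ and $q=q_k$. Consider those $\theta\in[-1/2,0]$ for which $\theta/d$ is within $1/4$ of an even integer. They form a set of measure $1/8$.

Put $H=H_\theta$ and $H'=H_{\theta+d}$. Let $\tilde H$ agree with $H'$ on $(d,2d]$ and with $H$ elsewhere.

Under the first rule of Step 3, the mean offset from the left end of this cell is at most $0.325d$ at $\theta$ and at least $0.675d$ at $\theta+d$. Under the second rule, the mean changes by at most $d^2/2$. The conditional mean of the cell therefore rises by at least $0.175d-d^2/4\ge d/8$. Hence there is $\omega\ge qd/8$ such that
$$
b_{\tilde H}(0)-b_H(0)=\omega,\qquad G_H(y)-G_{\tilde H}(y)=\omega\quad\text{for }y\ge2d.
$$
By (EC.10), both thresholds are at least $2d$ on $[0,T_k]$. On this interval, $\psi=b_{\tilde H}-b_H$ satisfies
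$$
\psi'=\omega-\big[G_H(b_H+\psi)-G_H(b_H)\big].
$$
In particular, $\psi$ stays positive. While $\bar b\le8d$, (EC.9) gives $\psi'\ge\omega-C_1q\psi$. By Step 2, this holds for at least the last $(\log2)/(C_1q)$ units of time before $T_k$. Thus
$$
\psi(T_k)\ge\frac{\omega}{2C_1q}\ge\frac d{16C_1}.
$$

Next, couple $\tilde X\sim\tilde H$ and $X'\sim H'$ cell by cell, using (EC.12). Their distance is:

- at most $C|J|d\le C\xi X'$ in an ordinary cell $J$;
- at most $Cd\le C\xi X'$ in special cell $i<k$;
- zero in special cell $k$;
- at most $d_i\le\xi d$ in special cell $i>k$.

So $\tilde X\le(1+C\xi)X'+\xi d$. By (EC.1) and $b_{H'}(T_k)\le4d$,
$$
b_{\tilde H}(T_k)\le b_{H'}(T_k)+(4C+1)\xi d.
$$
For $\xi$ small enough, we conclude that
$$
b_{H'}(T_k)-b_H(T_k)\ge\frac d{32C_1}.
$$

**Step 6: the two-point bound.** By (EC.10), $b_H(T_k)\in[2d,4d]$. Both densities are at least $q/(8d)$ on $(2d,8d]$. With Step 5, this gives condition (i) of Lemma 4.

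Condition (ii) follows from (EC.9) and $G_H(8d)\le8d\,H(8d)$.

For condition (iii), Step 2 gives $qT_k\ge(\log2)/C_1$. Special cell $i$ has mass at most $C_1q_i$. Apply (EC.11) to the ordinary cells and to special cells $i<k$. Bound the contribution of each remaining cell by twice its mass. By (4),
$$
\int(\sqrt h-\sqrt{h'})^2\le C\Big(d^2+\sum_{i<k}\frac{q_id^2}{d_i^2}+\sum_{i\ge k}q_i\Big)\le3Cq.
$$
All three conditions hold with $M$ depending only on $\alpha$. Require also $\xi\le1/(16M^2)$. Then (3) gives $\mathcal G(T_k)\ge d_k/C$.

Finally, shrink the parameter by a constant factor to obtain the prescribed $a_0$ and $a_1$. Then shrink prices by a constant factor so that they are at most $v$ and Assumptions 1 and 2 hold with the prescribed constants. This changes the gap only by a constant factor. ∎

## EC.4. Proofs of the Main Theorems

Restricting the integral in (5) to $y\le8d_k$ gives
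$$
T_k\ge\frac{\log2}{C_1q_k}.\tag{EC.13}
$$
If $4d_k\le q_k^{1/\alpha}\le d_{k-1}$, restricting it to $y\le q_k^{1/\alpha}$ gives
$$
T_k\ge\frac1{7q_k}\log\frac{q_k^{1/\alpha}}{4d_k}.\tag{EC.14}
$$

### EC.4.1. Proof of Theorem 1

The upper bounds follow from $\mathcal G\le v$ and Propositions 1 and 2.

Since $\mathcal G^*_{\mathcal A}\ge\mathcal G^*_{\mathcal A\cup\{4\}}$, Lemma 5 gives the lower bound whenever $\rho_{\mathcal A}=\rho_{\mathcal A\cup\{4\}}$. Two cases remain: $\mathcal A=\{1,2,3\}$ with $\alpha>2$, and $\mathcal A=\{2,3\}$. The second follows from the first, applied with $\alpha=3$ and $c=\varepsilon=1$.

So let $\alpha>2$, and fix $\chi>0$ with $14\chi^2<1-2/\alpha$. For large $T$, let $d_1$ be the largest power of $1/2$ not exceeding $\chi\sqrt{\log T/T}$. The one-term sequence $(d_1,q_1)$ is $\xi$-admissible for every $q_1\in[d_1^2,\xi]$.

At $q_1=d_1^2$, (EC.14) gives
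$$
T_1\ge(1+o(1))\frac{1-2/\alpha}{14\chi^2}\,T>T.
$$
At $q_1=\xi$, Lemma 6 gives $T_1=O(\log T)<T$. By continuity, some $q_1$ gives $T_1=T$. The corresponding model has $\mathcal G(T)\ge d_1/C$, which is of order $\sqrt{\log T/T}$. ∎

### EC.4.2. Proof of Theorem 2

We choose $d_1,d_2,\dots$ recursively, with
$$
q_k=\begin{cases}d_k^\alpha,&\alpha<2,\\2^kd_k^2,&\alpha\ge2.\end{cases}
$$
Given the earlier terms, (4) holds for every sufficiently small power $d_k$ of $1/2$. For $\alpha\ge2$, its last condition reads $2^k-1\le2^k$.

Let $t_k$ be the right side of (EC.13) if $\alpha\le2$, and of (EC.14) if $\alpha>2$. In the latter case, the condition for (EC.14) holds once $d_k$ is small. The number $t_k$ does not depend on later terms, and it tends to infinity as $d_k\to0$.

For sufficiently small $d_k$,
$$
\rho(t_k)\le C2^{k/2}d_k.
$$
For $\alpha\le2$, this follows from $\rho(t_k)\le t_k^{-1/\alpha}$. For $\alpha>2$, it follows because $\log(et_k)/(q_kt_k)\to14/(1-2/\alpha)$ as $d_k\to0$.

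Choose $d_k$ so small that, in addition, $t_k\ge k$ and $r(T)\le2^{-k}\rho(T)$ for all $T\ge t_k$. Apply Lemma 6 to the resulting infinite sequence. Since $T_k\ge t_k$ and $\rho$ is non-increasing on $[1,\infty)$,
$$
r(T_k)\le2^{-k}\rho(t_k)\le C2^{-k/2}d_k\le C2^{-k/2}\,\mathcal G(T_k).
$$
Hence $\mathcal G(T_k)/r(T_k)\to\infty$.

If $\alpha<2$, (EC.13) also gives $d_k\ge T_k^{-1/\alpha}/C$. Thus $\mathcal G(T_k)\ge T_k^{-1/\alpha}/C$ for every $k$, which proves the second claim. ∎
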